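# Optimal Resolution in Fingerprinting for Detection and Attribution of Climate Change: A Sharp Minimax Bound and Procedures That Attain It

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimal fingerprinting estimates the scaling factors of external forcings from an errors-in-variables regression whose error covariance matrix is learned from $n$ control runs. The analyst first chooses a resolution. A finer one carries more signal but makes the covariance harder to learn. For a list of nested resolutions with dimensions proportional to $n$, we find the exact asymptotic minimax risk over all estimators. It is an explicit function of the signal-to-noise ratios at these resolutions, and it applies even when the condition number of the covariance grows arbitrarily slowly. In general no single resolution attains it, whatever eigenvalue shrinkage is used, and resolutions of dimension $n$ or more do not improve it. It is attained, uniformly over all covariance matrices, by an eigenvector of a small matrix that has no tuning parameter. We also construct confidence intervals for individual scaling factors that are valid in finite samples and have asymptotically minimax length. Finally, we give a residual consistency test that is valid in finite samples and asymptotically maximin against inflated observational variance. In the worst case, no such test is worth more than $n/3$ degrees of freedom.

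## 1 Introduction

Statements that a change in climate has been detected, or attributed to a forcing, rest on confidence intervals for scaling factors. These are the coefficients in a regression of the observations on the simulated responses, or fingerprints, of the forcings (Allen and Tett, 1999). The fingerprints are noisy, so the regression has errors in variables. It is usually fitted by generalized total least squares (GTLS; Gleser, 1981; Allen and Stott, 2003).

GTLS needs the covariance matrix of internal variability, and only a few hundred control runs are available to estimate it. Regularized fingerprinting therefore shrinks the sample eigenvalues, either linearly (Ribes et al., 2013) or nonlinearly (Li et al., 2020). The usual intervals can be much too short (Li et al., 2021). Li and Li (2025, 2026a, 2026b) obtained consistent variance estimates and optimized the weight within linear, polynomial and spiked families. Their two later papers also allow variance inflation and propose residual tests. Qiu et al. (2026) showed that whitening need not be efficient even when the covariance is known. These results concern one fixed resolution. Their guarantees are asymptotic, they assume a bounded spectrum, and they give no lower bound for arbitrary estimators.

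Li et al. (2020) ended with two open questions. The first is whether some resolution gives the most reliable inference. The second is whether a goodness-of-fit test can account for the estimation of the covariance. We answer both in the minimax sense, and determine the best that any procedure can guarantee.

Our contributions are as follows.

1. We find the minimax covariance of the scaling factors for a list of nested resolutions (Theorems 1 and 2). The optimal procedure combines all resolutions of dimension below $n$. Its advantage over the best single resolution can be arbitrarily large.
2. We give intervals with guaranteed finite-sample coverage for every covariance and signal, at no asymptotic cost in length (Theorem 3).
3. We give a residual consistency test with guaranteed finite-sample level and asymptotically maximin power (Theorem 4).

Several ingredients have precedents. Triangular invariance is a classical route to minimax results (Kiefer, 1957; James and Stein, 1961), and underlies the step-down tests of Roy (1958). Our lower bound uses an explicit proper prior in its place, which lets us control the condition number. The choice or averaging of nested models was studied by Breiman and Freedman (1983) and Hansen (2007), and for instruments by Kuersteiner and Okui (2010). Our variance at a single resolution parallels that of Bekker (1994). The intervals use the spherical argument of Läuter et al. (1998), a score statistic like that of Kleibergen (2002), and the restricted projection of Chaudhuri and Zivot (2011).

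Section 2 sets up the model. Section 3 presents the bound and the procedures. Section 4 evaluates the bound in two examples, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

## 2 Fingerprinting at Nested Resolutions

The model is
$$
Y=X\beta+\epsilon,\qquad \tilde X_i=X_i+\nu_i,\quad i=1,\dots,p, \tag{1}
$$
where the $N\times p$ matrix of fingerprints $X$ is deterministic and unknown. As in Li et al. (2020), each ensemble mean is multiplied by the square root of its ensemble size, and $\beta$ is rescaled accordingly. Then $\epsilon$, the $\nu_i$ and the control runs $Z_1,\dots,Z_n$ are independent $\mathcal N(0,\Sigma)$ vectors, with $\Sigma$ positive definite.

Put $q=p+1$, $D=(\tilde X,Y)$ and $Z=(Z_1,\dots,Z_n)$. GTLS with weight matrix $\Omega$ estimates $(-\beta^\top,1)^\top$ by the eigenvector of $D^\top\Omega D$ for the smallest eigenvalue.

A resolution is a linear summary of the field, such as averages over grid boxes and time blocks, or a spherical harmonic truncation. We consider $J$ resolutions, each a function of the next. In a suitable orthonormal basis, resolution $j$ consists of the first $k_j$ coordinates, where $k_1<\dots<k_J=N$.

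A subscript $[k]$ selects the first $k$ rows of a data matrix, or the leading $k\times k$ block of a square matrix. Define
$$
S(k)=\frac1nX_{[k]}^\top\Sigma_{[k]}^{-1}X_{[k]},\qquad
W(k)=D_{[k]}^\top\big(Z_{[k]}Z_{[k]}^\top\big)^{-1}D_{[k]},
$$
the latter for $k\le n$. The matrix $S(k)$ is the signal-to-noise ratio of the first $k$ coordinates. Write $S_j=S(k_j)$, $W_j=W(k_j)$ and $c_j=k_j/n$. Throughout, $\Delta$ denotes the increment from $j-1$ to $j$, and quantities with index $0$ are zero.

We also use
$$
s^2=1+|\beta|^2,\qquad \Gamma=(I_p+\beta\beta^\top)^{-1},\qquad a=(-\beta^\top,1)^\top/s,\qquad B=(I_p,\beta)^\top\Gamma .
$$
Then $B^\top a=0$, $B^\top B=\Gamma$ and $(I_p,\beta)B=I_p$. The residual $R=Da$ is distributed as a control run. It is independent of $T=DB$, which has mean $X$.

## 3 Optimal Use of the Resolutions

### 3.1 Minimax Bound

For the first $L$ resolutions, with $c_L<1$, define
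$$
V_j=\frac{S_j+c_j\Gamma}{1-c_j},\qquad
\mathcal I=\sum_{j=1}^L\Delta S_j\,(\Delta V_j)^{-1}\Delta S_j,\qquad
\Xi=s^2\,\mathcal I^{-1}. \tag{2}
$$
The term $c_j\Gamma$ is the cost of noise in the fingerprints. The factor $1/(1-c_j)$ is the cost of estimating $\Sigma$.

**Assumption 1.** The numbers $p$ and $J$ are fixed, and $c_j\to c_j^\circ$ with $0<c_1^\circ<\dots<c_J^\circ<\infty$. The number of limits below one is $L$.

Fix a vector $\beta^\circ$ and matrices $0\preceq S_1^\circ\preceq\dots\preceq S_J^\circ$. A superscript $\circ$ denotes evaluation at these values and the $c_j^\circ$. Let $\Theta_n(\delta,\kappa)$ be the set of all $(\beta,X,\Sigma)$ such that
$$
|\beta-\beta^\circ|\le\delta,\qquad \max_j\|S_j-S_j^\circ\|\le\delta,\qquad \lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\le\kappa .
$$

**Assumption 2.** $L\ge1$ and $S_L^\circ$ is nonsingular.

**Remark 1.** An estimator designed for $\Theta_n(\delta,\kappa)$ may use the approximate signal-to-noise ratio at every resolution. The bound below applies to such estimators too. Our own estimator does not need this knowledge.

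A *loss* is a bounded symmetric function $\ell\ge0$ on $\mathbb R^p$ whose sublevel sets are closed and convex.

**Theorem 1.** *Let Assumptions 1 and 2 hold. For every $\delta>0$, every sequence $\kappa_n\to\infty$, every loss $\ell$ and every sequence of estimators $\tilde\beta$,*
$$
\liminf_{n\to\infty}\ \sup_{\Theta_n(\delta,\kappa_n)}\mathbb E\,\ell\{\sqrt n(\tilde\beta-\beta)\}\ \ge\ \mathbb E\,\ell\{\mathcal N(0,\Xi^\circ)\}.
$$
*If Assumption 1 holds and Assumption 2 fails, no estimator is $\sqrt n$-consistent uniformly on $\Theta_n(\delta,\kappa_n)$.*

The proof is in Appendix B. Under the least favorable covariance, the variances decay from coarse to fine scales, and each coordinate is contaminated by a small random combination of the earlier ones. Removing the contamination uses up one control run per coordinate.

Call an estimator a *single-resolution estimator* if it uses only resolution $j$ and is unchanged by a common rotation of those $k_j$ coordinates. This covers GTLS with any eigenvalue shrinkage or truncation of the sample covariance.

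**Corollary 1.** *Let Assumptions 1 and 2 hold, and let $S_j^\circ$ be nonsingular. For single-resolution estimators, Theorem 1 holds with $\mathcal I$ replaced by $S_jV_j^{-1}S_j$ if $j\le L$. If $j>L$, no such estimator is uniformly $\sqrt n$-consistent.*

Put $\Phi_i=\Delta S_i(\Delta V_i)^{-1}$ and $\bar\Phi=S_jV_j^{-1}$. Expanding the right side shows that
$$
\mathcal I-S_jV_j^{-1}S_j=\sum_{i\le j}(\Phi_i-\bar\Phi)\,\Delta V_i\,(\Phi_i-\bar\Phi)^\top+\sum_{j<i\le L}\Phi_i\,\Delta V_i\,\Phi_i^\top .
$$
So resolution $j$ alone is efficient only if $\Phi_1=\dots=\Phi_j$ and resolutions $j+1,\dots,L$ add no signal.

### 3.2 Multiresolution Total Least Squares

Let
$$
\hat Q_j=(1-c_j)W_j-c_jI_q,\qquad
\hat M=\sum_{j=1}^L\Delta\hat Q_j\,(\Delta W_j)^{-1}\Delta\hat Q_j . \tag{3}
$$
Define $\hat\beta$ by taking $(-\hat\beta^\top,1)^\top$ to be the eigenvector of $\hat M$ for the smallest eigenvalue. Let $\hat{\mathcal I}$ be the leading $p\times p$ block of $\hat M$.

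The analysis of $\hat\beta$ does not need Assumptions 1 and 2. It allows weak signals, dimensions much smaller than $n$, and a growing number of resolutions.

**Assumption 3.** The number $p$ is fixed, and $|\beta|$, $\|S_L\|$ and $(1-c_L)^{-1}$ are bounded. Moreover $L^2/\rho\to0$, where
$$
\rho=\min\Big\{n\lambda_{\min}(\mathcal I),\ \min_{j\le L}\Delta k_j\Big\}.
$$

**Theorem 2.** *Under Assumption 3, for an arbitrary sequence of covariance matrices,*
$$
\sqrt n\;\Xi^{-1/2}(\hat\beta-\beta)\xrightarrow{\ \mathcal D\ }\mathcal N(0,I_p),\qquad
\mathcal I^{-1/2}\hat{\mathcal I}\,\mathcal I^{-1/2}\xrightarrow{\ \mathcal P\ }I_p .
$$
*Consequently, under Assumptions 1 and 2, for every loss $\ell$,*
$$
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\Theta_n(\delta,\infty)}\mathbb E\,\ell\{\sqrt n(\hat\beta-\beta)\}=\mathbb E\,\ell\{\mathcal N(0,\Xi^\circ)\}.
$$

The proof is in Appendix C. Theorems 1 and 2 together identify the minimax risk.

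With one resolution, $\hat\beta$ agrees with GTLS based on the raw sample covariance, with probability tending to one under Assumptions 1 and 2. Hence no shrinkage improves the worst case at a single resolution.

When all coordinates are ordered, as in a wavelet basis, the sum in (2) becomes an integral.

**Corollary 2.** *Let $N/n\to c\in(0,\infty)$. Let $\mathcal S$ be a nondecreasing $C^1$ matrix function on $[0,c]$, with $\mathcal S(0)=0$ and $\mathcal S(u)$ nonsingular for some $u<1$. In $\Theta_n(\delta,\kappa_n)$, replace the condition on the $S_j$ by $\max_k\|S(k)-\mathcal S(c\wedge k/n)\|\le\delta$. As $n\to\infty$ and then $\delta\downarrow0$, the minimax risk tends to that of $\mathcal N(0,s^2\mathcal I_\infty^{-1})$, where $s$ and $\Gamma$ are evaluated at $\beta^\circ$ and*
$$
\mathcal I_\infty=\int_0^{c\wedge1}\mathcal S'(u)\,\mathcal V'(u)^{-1}\mathcal S'(u)\,du,\qquad
\mathcal V(u)=\frac{\mathcal S(u)+u\Gamma}{1-u}.
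$$

Shrinkage can still help at particular covariance matrices, and this gain need not be given up. We use the method of moments of Hansen (1982).

Set aside $n_0=\lfloor\sqrt n\rfloor$ control runs. From the others, compute a fixed number of positive semidefinite $N\times N$ weights $\Omega_l$. They may come from any method and any resolutions, nested or not. Include among them the $L$ matrices $n(Z_{[k_j]}Z_{[k_j]}^\top)^{-1}$, padded with zeros.

Write $a(b)$ and $B(b)$ for $a$ and $B$ at a trial value $b$. Let $m(b;y)$ stack the vectors $n^{-1}B(b)^\top D^\top\Omega_ly$, and put $m(b)=m(b;Da(b))$. Let $-\hat G$ be the Jacobian of $m$ at $\hat\beta$. Summing over the runs set aside, define
$$
\hat C=\frac n{n_0}\sum_i m(\hat\beta;Z_i)\,m(\hat\beta;Z_i)^\top+\frac I{\log n},\qquad
\check\beta=\hat\beta+(\hat G^\top\hat C^{-1}\hat G)^{-1}\hat G^\top\hat C^{-1}m(\hat\beta).
$$

**Proposition 1.** *Let Assumptions 1 and 2 hold. Take any sequence in $\Theta_n(\delta,\infty)$, with $\delta$ small, along which $\|\Sigma^{1/2}\Omega_l\Sigma^{1/2}\|=O_P(1)$ for all $l$. Let $\tilde\beta$ be $\hat\beta$, or GTLS with any $\Omega_l$ satisfying $(X^\top\Omega_lX/n)^{-1}=O_P(1)$. Then, for every uniformly continuous loss,*
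$$
\limsup_{n\to\infty}\Big[\mathbb E\,\ell\{\sqrt n(\check\beta-\beta)\}-\mathbb E\,\ell\{\sqrt n(\tilde\beta-\beta)\}\Big]\le0 .
$$

### 3.3 Confidence Intervals

The idea is to treat the residual as one more control run. At a trial value $b$, with $a$, $B$ and $\Gamma$ evaluated there, put
$$
g_j=\frac{B^\top W_ja}{1+a^\top W_ja},\qquad
H_j=B^\top W_jB-\frac{B^\top W_jaa^\top W_jB}{1+a^\top W_ja}.
$$
Throughout, $\xi$ is uniformly distributed on the unit sphere of $\mathbb R^{n+1}$.

**Lemma 1.** *Let $k_L\le n$ and $b=\beta$. Let $\Psi_1,\dots,\Psi_L$ be $r\times p$ matrices, $r\le p$, that are arbitrary functions of $H_1,\dots,H_L$. For every $X$ and $\Sigma$, conditionally on the $H_j$,*
$$
\sum_j\Psi_j\,\Delta g_j\ \sim\ \Big(\sum_j\Psi_j\,\Delta H_j\,\Psi_j^\top\Big)^{1/2}(\xi_1,\dots,\xi_r)^\top .
$$

Thus weights can be chosen from the $H_j$ with no effect on coverage. Put $\tilde S_j=(1-c_j)H_j-c_j\Gamma$ and
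$$
\tilde{\mathcal I}=\sum_{j\le L}\Delta\tilde S_j(\Delta H_j)^{-1}\Delta\tilde S_j,\qquad
\phi=\tilde{\mathcal I}^{-1}\sum_{j\le L}\Delta\tilde S_j(\Delta H_j)^{-1}\Delta g_j .
$$
For inference on $e^\top\beta$, where $e\ne0$ is fixed, define
$$
\varrho_1(b)=\frac{(e^\top\phi)^2}{e^\top\tilde{\mathcal I}^{-1}e},\qquad
\varrho_2(b)=\phi^\top\tilde{\mathcal I}\phi,\qquad
\varrho_3(b)=\frac{a^\top W_La}{1+a^\top W_La}.
$$
Set $\varrho_1=\varrho_2=0$ if $\tilde{\mathcal I}$ is singular.

Let $(r_1,r_2,r_3)=(1,p,k_L)$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha-2\alpha/n,\ \alpha/n,\ \alpha/n)$. Let $x_i$ be the upper $\alpha_i$ quantile of $\mathrm{Beta}\{r_i/2,(n+1-r_i)/2\}$. The interval $\mathcal C$ is the convex hull of
$$
\{e^\top b:\ \varrho_i(b)\le x_i\ \text{ for } i=1,2,3\}.
$$

**Theorem 3.** *(a) Let $n\ge3$, $k_L\le n$ and $\Delta k_j\ge q$ for $j\le L$. Then $P(e^\top\beta\in\mathcal C)\ge1-\alpha$ for every $(\beta,X,\Sigma)$.*

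*(b) Under Assumptions 1 and 2, along any sequence in $\Theta_n(\delta,\infty)$ with $\delta$ small, the endpoints of $\mathcal C$ are*
$$
e^\top\hat\beta\pm z_{\alpha/2}\,(e^\top\Xi e/n)^{1/2}+o_P(n^{-1/2}).
$$

Here $z_\alpha$ is the upper normal quantile. The proof is in Appendix D.

**Remark 2.** No interval with uniform coverage $1-\alpha$ can be uniformly shorter to first order. To see this, apply Theorem 1 to its midpoint with the loss $1\{|e^\top x|>w\}$.

### 3.4 Residual Consistency Test

A main concern in practice is that models understate internal variability. Let $\epsilon\sim\mathcal N(0,\sigma^2\Sigma)$, leave the other distributions unchanged, and test $\sigma^2=1$ against $\sigma^2>1$.

Put $K=\min(N,n)$, $w_k=1$ for $k<K$, and $w_K=1+(n-K)/2$. Define
$$
P(k)=W(k)\{I_q+W(k)\}^{-1},\qquad \bar P=\sum_{k=1}^Kw_kP(k),\qquad \mathcal T=\lambda_{\min}(\bar P).
$$
Reject when $\mathcal T$ exceeds the upper $\alpha$ quantile of
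$$
\sum_{i=1}^K\omega_i\xi_i^2,\qquad \omega_i=\frac{n+K+2-2i}{2}. \tag{4}
$$
This law depends only on $n$ and $K$, and its weights are those of James and Stein (1961), up to a factor. The power is governed by
$$
f=\frac n3\Big\{1-\Big(1-\frac Kn\Big)^3\Big\}.
$$

**Theorem 4.** *(a) The test has level at most $\alpha$ for every $n$, $N$ and $(\beta,X,\Sigma)$.*

*For the remaining parts, let Assumptions 1 and 2 hold. Let $\beta=\beta^\circ$ and $\sigma^2=1+\tau s^2(2/f)^{1/2}$, with $\tau>0$ fixed.*

*(b) Uniformly over all $(X,\Sigma)$ with $S_L\succeq S_L^\circ$, the power tends to $P\{\mathcal N(\tau,1)>z_\alpha\}$.*

*(c) Restrict that class to condition numbers at most $\kappa_n$, where $\kappa_n\to\infty$. No test with asymptotic level $\alpha$ on the restricted class has larger asymptotic minimum power on it, even if it is told $\beta$.*

The proof is in Appendix E. The power in (b) is that of the chi-squared residual test with known covariance in dimension $f$, and $f\le n/3$. The classical ratio statistic at a single dimension $k$ corresponds to $k(1-k/n)\le n/4$ degrees of freedom.

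## 4 Numerical Illustration

The numbers here are evaluations of (2), not simulations. Take $p=1$, $\beta=0$ and $n=220$. Consider 11 decadal means in 1, 5, 15 and 25 regions, treated as nested, with hypothetical signal-to-noise ratios.

| $k_j$ | $S_j$ | $V_j$ | Information at resolution $j$ alone | Information from resolutions $1,\dots,j$ |
|---|---|---|---|---|
| 11 | 0.1 | 0.158 | 0.063 | 0.063 |
| 55 | 0.3 | 0.733 | 0.123 | 0.133 |
| 165 | 0.9 | 6.600 | 0.123 | 0.194 |
| 275 | any | – | 0 | 0.194 |

Combining the resolutions shortens the interval by about 20% relative to the best single one. The residual test has $f\approx73$, against at most 55 for a single dimension.

The gain in estimation has no upper bound. Take two resolutions with $S_1=0$ and $c_1\uparrow c_2$. Then $\mathcal I\to(1-c_2)S_2$, whereas the finer resolution alone gives $(1-c_2)S_2^2/(S_2+c_2)$. The ratio is $1+c_2/S_2$, which is large for a weak signal.

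## 5 Discussion

When nothing is assumed about the structure of internal variability, the number of control runs limits the useful resolution. Below that limit, resolutions should be combined rather than selected. Above it, gains require a favorable covariance, and Proposition 1 retains the gains that given weights can provide.

The finite-sample guarantees rely on normality and on the common covariance in (1). The intervals are not protected against the variance inflation studied by Li and Li (2026a). Optimality of the residual test is proved only against inflation of the observational variance. We have not studied finite-sample efficiency by simulation. The exact minimax risk remains open for a fixed bound on the condition number, and for resolutions that are not nested.

---

# Supplementary Materials

## A Preliminary Calculations

Multiplying the data by an invertible lower triangular matrix changes neither $S(k)$ nor $W(k)$. Whenever only these matrices are involved, we may therefore take $\Sigma=I$.

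The letter $C$ denotes a generic constant. We write $O_*(x)$ for a random matrix of fixed size whose $L^r$ norm is at most $C_rx$, for every $r$ and all large $n$, uniformly in its indices. Put
$$
Q(k)=(I_p,\beta)^\top S(k)(I_p,\beta),\qquad \bar W(k)=\frac{Q(k)+(k/n)I_q}{1-k/n}.
$$
As before, a subscript $j$ denotes evaluation at $k_j$. Then $B^\top\bar W_jB=V_j$, $B^\top\bar W_ja=0$ and $a^\top\bar W_ja=c_j/(1-c_j)$.

### A.1 Increments of $W(k)$

We use Theorem 3.2.11 of Muirhead (1982). Let $\mathcal W$ be a $d\times d$ standard Wishart matrix with $m\ge d$ degrees of freedom, and let $E$ be an independent $d\times q$ matrix of rank $q$. Then
$$
E^\top\mathcal W^{-1}E=(E^\top E)^{1/2}\,\mathcal W_0^{-1}(E^\top E)^{1/2}, \tag{A.1}
$$
where $\mathcal W_0$ is $q\times q$ standard Wishart with $m-d+q$ degrees of freedom.

Let $k'+q\le k\le(1-\eta)n$, with $\eta>0$ fixed. Regress rows $k'+1,\dots,k$ of $Z$ on the first $k'$ rows. Let $\mathcal W$ be the residual sum of squares matrix, and let $E$ be the errors made by the fitted regression in predicting the same rows of $D$. The partitioned inverse formula gives $W(k)-W(k')=E^\top\mathcal W^{-1}E$.

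Given the first $k'$ rows, $\mathcal W$ is standard Wishart with $n-k'$ degrees of freedom and is independent of $E$. The rows of $E$ are independent and normal, with the means of the corresponding rows of $D$ and with covariance $I+W(k')$. By (A.1),
$$
(1-k/n)\{W(k)-W(k')\}=F^{1/2}\{I+O_*(n^{-1/2})\}F^{1/2},\qquad F=E^\top E/n. \tag{A.2}
$$

For $k'=0$ we have $F=Q(k)+(k/n)I+n^{-1/2}\{Q(k)^{1/2}O_*(1)+O_*(1)Q(k)^{1/2}+O_*(1)\}$. Hence, for a signal of any size,
$$
(1-k/n)\{I+W(k)\}=\{I+Q(k)\}^{1/2}\{I+O_*(n^{-1/2})\}\{I+Q(k)\}^{1/2}. \tag{A.3}
$$
In particular, $W(k)=\bar W(k)+O_*(n^{-1/2})$ when $S(k)$ is bounded.

### A.2 Proof of Lemma 1

The matrix $A=(R,Z)$ has $n+1$ independent $\mathcal N(0,\Sigma)$ columns and is independent of $T$. Put
$$
F_j=A_{[k_j]}^\top\big(A_{[k_j]}A_{[k_j]}^\top\big)^{-1}T_{[k_j]}.
$$
By the Sherman–Morrison formula, $g_j=F_j^\top e_1$ and $H_j=F_j^\top F_j$, where $e_1$ is the first unit vector.

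For $i\le j$ we have $A_{[k_i]}F_j=T_{[k_i]}$, and so $F_i^\top F_j=H_i$. It follows that $\Delta F_i^\top\Delta F_j$ equals $\Delta H_j$ if $i=j$ and is zero otherwise.

Replace $A$ by $AO$, where $O$ is an independent Haar orthogonal matrix. The joint law of $(T,A)$ and the values of the $H_j$ are unchanged, while $g_j$ becomes $F_j^\top\xi$ with $\xi=Oe_1$. Thus $\sum_j\Psi_j\Delta g_j$ becomes $(\sum_j\Delta F_j\Psi_j^\top)^\top\xi$. The matrix in parentheses has Gram matrix $\sum_j\Psi_j\Delta H_j\Psi_j^\top$, which proves the lemma. ∎

## B Justification of the Lower Bound

### B.1 A Least Favorable Prior for the Covariance

Fix $\eta\in(0,1)$. Put $r_k=\min\{k-1,\lfloor(1-\eta)n\rfloor\}$, and suppose that $N\le C_0n$.

**Lemma 2.** *For any $\kappa_n\to\infty$ there is a random lower triangular matrix $G$ such that $G^\top G$ has condition number at most $\kappa_n$ with probability tending to one, and the following holds.*

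*Let $\Lambda_k\succeq I_q$ and $\dot\Lambda_k$ be uniformly bounded deterministic symmetric matrices. Let $(D,Z)=G^{-1}(D^*,Z^*)$, where $G$, $D^*$ and $Z^*$ are independent and $Z^*$ has independent standard normal entries. The rows of $D^*$ are independent $\mathcal N(0,\Lambda_k)$ under $P$, and independent $\mathcal N(0,\Lambda_k+n^{-1/2}\dot\Lambda_k)$ under $\dot P$. Put*
$$
\bar C_k=\Lambda_k+\frac1{n-r_k}\sum_{i\le r_k}\Lambda_i,\qquad
v_n=\frac1{2n}\sum_{k=1}^N\operatorname{Tr}\{(\bar C_k^{-1}\dot\Lambda_k)^2\}.
$$
*If $v_n\to v$, then under $P$ the log likelihood ratio of $(D,Z)$ is $Y_n-v/2+o_P(1)$. Here $Y_n$ is linear in $(\dot\Lambda_k)$ and converges in law to $\mathcal N(0,v)$.*

**Proof.** *Construction.* Put $t=1/(36C_0)$, $\mu=C_0^{-1}\log(\kappa_n/9)$ and $\lambda_k=e^{-\mu k/n}$. Let $E$ be the $N\times N$ matrix with independent $\mathcal N(0,t/n)$ entries $E_{ki}$ for $i\le r_k$, and zeros elsewhere. Set
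$$
G=\operatorname{diag}(\lambda_k^{-1/2})\,(I-E).
$$
By Jensen's inequality and the usual bound for a full Gaussian matrix, $\mathbb E\|E\|\le2(tN/n)^{1/2}\le1/3$. Gaussian concentration gives $\|E\|\le1/2$ with probability tending to one. On that event the condition number of $G^\top G$ is at most $9e^{\mu C_0}=\kappa_n$.

*Exact likelihood.* Fix $k$, and write $r=r_k$ and $\gamma=n\lambda_k/t$. Row $k$ of $\lambda_k^{-1/2}(D,Z)$ equals
$$
\vartheta^\top(D,Z)_{[r]}+\text{row $k$ of }(D^*,Z^*),
$$
where $\vartheta\sim\mathcal N(0,\gamma^{-1}I_r)$ is independent of the earlier rows.

Given the earlier rows, row $k$ of $Z$ has the same law under $P$ and $\dot P$. Given this row as well, $\vartheta$ is normal with covariance $(Z_{[r]}Z_{[r]}^\top+\gamma I)^{-1}$. Row $k$ of $\lambda_k^{-1/2}D$ is then normal, with the same conditional mean under $P$ and $\dot P$. Its covariance under $P$ is
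$$
C_k=\Lambda_k+\tilde W_k,\qquad \tilde W_k=D_{[r]}^\top(Z_{[r]}Z_{[r]}^\top+\gamma I)^{-1}D_{[r]},
$$
and under $\dot P$ it is $C_k+n^{-1/2}\dot\Lambda_k$.

Put $\delta_k=n^{-1/2}C_k^{-1/2}\dot\Lambda_kC_k^{-1/2}$, so that $\|\delta_k\|\le Cn^{-1/2}$. Let $z_k$ be the standardized innovation under $P$. It is standard normal and independent of the earlier rows. The log likelihood ratio is
$$
\frac12\sum_k\Big[z_k^\top\{I-(I+\delta_k)^{-1}\}z_k-\log\det(I+\delta_k)\Big]
=Y_n-\frac14\sum_k\operatorname{Tr}\delta_k^2+O_P(n^{-1/2}),
$$
where $Y_n=\frac12\sum_k(z_k^\top\delta_kz_k-\operatorname{Tr}\delta_k)$.

The sum $Y_n$ is a martingale with predictable variance $\frac12\sum_k\operatorname{Tr}\delta_k^2$. Its increments have fourth moments $O(n^{-2})$. Since $C_k,\bar C_k\succeq I$, the martingale central limit theorem completes the proof once we show that $\max_k\mathbb E\|C_k-\bar C_k\|\to0$.

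*The ridge term is negligible.* Put $\mathcal W=Z^*_{[r]}Z^{*\top}_{[r]}$ and $\Pi=\gamma\,G_{[r]}G_{[r]}^\top$. Since $G$ is lower triangular,
$$
\tilde W_k=D_{[r]}^{*\top}(\mathcal W+\Pi)^{-1}D^*_{[r]} .
$$
We have $0\preceq\mathcal W^{-1}-(\mathcal W+\Pi)^{-1}\preceq\mathcal W^{-1}\Pi\mathcal W^{-1}$, and
$$
\mathbb E\,\mathcal W^{-2}=\frac{(n-1)\,I}{(n-r)(n-r-1)(n-r-3)}\preceq\frac C{n^2}I .
$$
Also,
$$
\mathbb E\operatorname{Tr}\Pi\le\frac{n(1+t)}t\sum_{i<k}e^{-\mu(k-i)/n}\le\frac{Cn^2}\mu .
$$
By independence, $\mathbb E\|\tilde W_k-D_{[r]}^{*\top}\mathcal W^{-1}D^*_{[r]}\|\le C/\mu\to0$.

Finally, (A.1) gives
$$
D_{[r]}^{*\top}\mathcal W^{-1}D^*_{[r]}=(n-r)^{-1}\sum_{i\le r}\Lambda_i+O_*(n^{-1/2}).
$$
This is also true for $r<q$, when both terms are $O_*(n^{-1})$. ∎

### B.2 Proof of Theorem 1

We drop the superscript $\circ$, so that $\beta$, $c_j$ and $S_j$ now denote the reference values. Take $\eta<1-c_L$.

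**Step 1: the information along a signal profile.** Let $\mathcal S$ be any nondecreasing, piecewise $C^1$ matrix function on $[0,c_J]$ with $\mathcal S(0)=0$ and $\mathcal S(c_j)=S_j$. Put $\Psi_k=\mathcal S'(k/n)$, using right derivatives, and $\Psi_k=0$ if $k/n\ge c_J$.

Draw $G$ from Lemma 2. Independently, draw an $N\times p$ matrix $\theta$ with independent $\mathcal N(0,\Psi_k)$ rows. For $h\in\mathbb R^p$ and $\zeta=h/\sqrt n$, set
$$
\Sigma=(G^\top G)^{-1},\qquad X_h=G^{-1}\theta\,(I-\zeta\beta^\top/s),\qquad
\beta_h=(I-\zeta\beta^\top/s)^{-1}(\beta+\zeta/s).
$$
Then $\sqrt n(\beta_h-\beta)\to sh$. Because $G$ is lower triangular, the signal-to-noise ratio at resolution $j$ is $n^{-1}\theta_{[k_j]}^\top\theta_{[k_j]}+o_P(1)$, which converges to $S_j$. So $(\beta_h,X_h,\Sigma)\in\Theta_n(\delta,\kappa_n)$ with probability tending to one.

Let $P_h$ be the resulting mixture law of $(D,Z)$. Given the parameters, $GD$ has mean $\theta\{(I,\beta)+\zeta a^\top\}$. Lemma 2 therefore applies with
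$$
\Lambda_k=I+(I,\beta)^\top\Psi_k(I,\beta),\qquad
\dot\Lambda_k=ah^\top\Psi_k(I,\beta)+(I,\beta)^\top\Psi_kha^\top+O(n^{-1/2}).
$$
In the basis $(B,a)$ the matrix $\bar C_k$ is block diagonal. Hence
$$
\tfrac12\operatorname{Tr}\{(\bar C_k^{-1}\dot\Lambda_k)^2\}
=\frac{h^\top\Psi_k(B^\top\bar C_kB)^{-1}\Psi_kh}{a^\top\bar C_ka}+o(1).
$$

Put $\mathcal V(u)=\{\mathcal S(u)+u\Gamma\}/(1-u)$. Suppose that $k/n\to u<1-\eta$, where $u$ is a continuity point of $\mathcal S'$. Then $a^\top\bar C_ka\to1/(1-u)$ and
$$
B^\top\bar C_kB\to\Gamma+\mathcal S'(u)+\mathcal V(u)=(1-u)\mathcal V'(u).
$$
For $u>1-\eta$ we have $a^\top\bar C_ka\to1/\eta$ and $B^\top\bar C_kB\succeq\Psi_k$. Consequently $(P_h)$ is locally asymptotically normal, with information
$$
\mathcal I_\eta=\int_0^{c_J\wedge(1-\eta)}\mathcal S'\,(\mathcal V')^{-1}\mathcal S'\,du+\mathcal R_\eta,\qquad 0\preceq\mathcal R_\eta\preceq\eta S_J. \tag{B.1}
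$$

**Step 2: the least favorable profile.** On $[c_{j-1},c_j]$, for $j\le L$, let $\{\mathcal S(u)+\Gamma\}^{-1}$ interpolate its endpoint values linearly in the variable $1/(1-u)$. That is,
$$
\{\mathcal S(u)+\Gamma\}^{-1}=A_0-\frac{A_1}{1-u}
$$
with constant matrices $A_1\succeq0$ and $A_0\succ0$. This $\mathcal S$ is smooth and nondecreasing on the interval.

Since $\mathcal V+\Gamma=(\mathcal S+\Gamma)/(1-u)$, we have $A_0(\mathcal S+\Gamma)-A_1(\mathcal V+\Gamma)=I$. Differentiating gives $\mathcal S'=A_0^{-1}A_1\mathcal V'$, and integrating gives $A_0^{-1}A_1=\Delta S_j(\Delta V_j)^{-1}$. Therefore
$$
\int_{c_{j-1}}^{c_j}\mathcal S'(\mathcal V')^{-1}\mathcal S'\,du=A_0^{-1}A_1\,\Delta S_j=\Delta S_j(\Delta V_j)^{-1}\Delta S_j .
$$

If $L<J$, keep $\mathcal S$ constant on $[c_L,1-\eta]$ and interpolate linearly thereafter. This is possible because $c_{L+1}\ge1$. In either case $\mathcal I_\eta=\mathcal I+\mathcal R_\eta$.

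**Step 3: conclusion.** Under Assumption 2, $\mathcal I\succeq S_LV_L^{-1}S_L\succ0$. We apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). For a locally asymptotically normal family with information $\mathcal I_\eta$, and a parameter with derivative $sI$, it states that
$$
\sup_{\mathcal H\text{ finite}}\ \liminf_n\ \max_{h\in\mathcal H}\ \mathbb E_{P_h}\ell\{\sqrt n(\tilde\beta-\beta_h)\}\ge\mathbb E\,\ell\{\mathcal N(0,s^2\mathcal I_\eta^{-1})\}.
$$
The loss is bounded, so each risk on the left is at most the supremum over $\Theta_n(\delta,\kappa_n)$ plus $o(1)$. Letting $\eta\downarrow0$ proves the first assertion.

If Assumption 2 fails, there are arbitrarily large $h$ with $S_Lh=0$. For such $h$ we have $h^\top\mathcal I_\eta h\le\eta\,h^\top S_Jh$. By taking $\eta$ small, the limiting total variation distance between $P_0$ and $P_h$ can be made arbitrarily small. This rules out uniform tightness of $\sqrt n(\tilde\beta-\beta)$. ∎

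### B.3 Proofs of the Corollaries

For Corollary 1, apply Theorem 1 to the list consisting of resolution $j$ alone, with a smaller radius $\delta'$. It suffices to show that every $(\beta,X,\Sigma)$ in that class can be rotated and extended to a member of $\Theta_n(\delta,\kappa_n)$. Neither operation changes the risk of a single-resolution estimator.

Put $S=X^\top\Sigma^{-1}X/n$ and $A=(S_j^\circ)^{-1/2}S^{1/2}$, so that $A$ is close to $I$. Choose a $k_j\times p$ matrix $\theta$ whose $i$th block of rows has Gram matrix $nA^\top\Delta S_i^\circ A$. Then $\theta^\top\theta=nS$, so $\theta=O_1\Sigma^{-1/2}X$ for some orthogonal $O_1$.

Factor $O_1\Sigma^{-1/2}=GO_2$, with $G$ lower triangular and $O_2$ orthogonal. The rotated pair $(O_2X,O_2\Sigma O_2^\top)$ has signal-to-noise ratios $A^\top S_i^\circ A$ for $i\le j$. Append independent coordinates whose variance is an eigenvalue of $\Sigma$ and whose signal increments are $\Delta S_i^\circ$, $i>j$. For small $\delta'$ the result lies in $\Theta_n(\delta,\kappa_n)$. ∎

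For Corollary 2, use the given $\mathcal S$ in Step 1. By monotonicity, the realized signal-to-noise ratios converge uniformly in $k$. The lower bound follows from (B.1) as $\eta\downarrow0$. For the upper bound, apply Theorem 2 to a fixed partition of $[0,u_0]$, where $u_0<c\wedge1$. As the mesh tends to zero and $u_0\uparrow c\wedge1$, the sums in (2) converge to $\mathcal I_\infty$. ∎

## C Justification of the Estimators

### C.1 Proof of Theorem 2

Put $d_j=\Delta k_j$, $U_j=\Delta\bar W_j$ and $\mathcal E_j=\Delta\hat Q_j-\Delta Q_j$.

**Step 1: errors in the increments.** Direct algebra gives
$$
\Delta\hat Q_j=(1-c_j)\Delta W_j-\Delta c_j(I+W_{j-1}),\qquad
\Delta Q_j=(1-c_j)U_j-\Delta c_j(I+\bar W_{j-1}).
$$
Hence $U_j$ lies between two constant multiples of $\Delta Q_j+\Delta c_jI$.

Apply (A.2) to block $j$. Since $W_{j-1}=O_*(1)$,
$$
F=\Delta Q_j+\Delta c_j(I+W_{j-1})+n^{-1/2}\big\{(\Delta Q_j)^{1/2}O_*(1)+O_*(1)(\Delta Q_j)^{1/2}+(\Delta c_j)^{1/2}O_*(1)\big\}.
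$$
In particular, $F^{1/2}=U_j^{1/2}O_*(1)$. It follows that
$$
\mathcal E_j=n^{-1/2}\{U_j^{1/2}O_*(1)+O_*(1)U_j^{1/2}\},\qquad
U_j^{-1/2}\Delta W_jU_j^{-1/2}=I+O_*(d_j^{-1/2}). \tag{C.1}
$$
The second relation uses $(1-c_j)(\Delta W_j-U_j)=\mathcal E_j+\Delta c_j(W_{j-1}-\bar W_{j-1})$.

**Step 2: the blocks of $\hat M$.** Stack the following over $j\le L$:
$$
A=\big(U_j^{-1/2}\Delta Q_jB\,\mathcal I^{-1/2}\big),\qquad
\hat A=\big(U_j^{-1/2}\Delta\hat Q_jB\,\mathcal I^{-1/2}\big),\qquad
y=\big(\sqrt n\,U_j^{-1/2}\mathcal E_ja\big).
$$
Let $\Pi$ be block diagonal with blocks $U_j^{1/2}(\Delta W_j)^{-1}U_j^{1/2}$. Since
$$
U_j^{-1}=B(\Delta V_j)^{-1}B^\top+aa^\top/(a^\top U_ja),
$$
we have $A^\top A=I_p$.

The scalar inequality $x+z\le x^2/(x+z)+2z$, applied to the eigenvalues of $\Delta S_j$ with $z=\Delta c_j$, gives $\Delta V_j\preceq C(\mathcal I+\Delta c_jI)$. Also $a^\top U_ja\le C\Delta c_j$. By (C.1), each block of $\hat A-A$ is therefore $O_*(\rho^{-1/2})$, and each block of $y$ is $O_*(1)$. So
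$$
\|\hat A-A\|+\|\Pi-I\|=O_P\{(L/\rho)^{1/2}\},\qquad |y|^2=O_P(L).
$$
As $\Delta Q_ja=0$ and $L^2/\rho\to0$, we obtain
$$
\begin{aligned}
\mathcal I^{-1/2}B^\top\hat MB\,\mathcal I^{-1/2}&=\hat A^\top\Pi\hat A=I+o_P(1),\\
\sqrt n\,\mathcal I^{-1/2}B^\top\hat Ma&=\hat A^\top\Pi y=A^\top y+o_P(1),\\
n\,a^\top\hat Ma&=y^\top\Pi y=O_P(L).
\end{aligned} \tag{C.2}
$$

**Step 3: normality.** Recall that $\Phi_j=\Delta S_j(\Delta V_j)^{-1}$. We have
$$
A^\top y=\sqrt n\,\mathcal I^{-1/2}\sum_j\Phi_j\,\Delta(B^\top\hat Q_ja).
$$
By (A.3),
$$
B^\top\hat Q_ja=g_j(1+a^\top\hat Q_ja)=g_j+O_*(n^{-1}),\qquad H_j=B^\top W_jB+O_*(n^{-1}).
$$
Replacing $B^\top\hat Q_ja$ by $g_j$ changes $A^\top y$ by $O_P\{(L/\rho)^{1/2}\}$. By (C.1),
$$
\mathcal I^{-1/2}\Big(\sum_j\Phi_j\Delta H_j\Phi_j^\top\Big)\mathcal I^{-1/2}\xrightarrow{\ \mathcal P\ }I .
$$
Lemma 1 now shows that $A^\top y\to\mathcal N(0,I_p)$ in law.

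**Step 4: the eigenvector.** The smallest eigenvalue of $\hat M$ satisfies $0\le\hat\lambda\le a^\top\hat Ma=o_P\{\lambda_{\min}(\mathcal I)\}$. So $B^\top\hat MB-\hat\lambda\Gamma$ is positive definite with probability tending to one. The eigenvector is then proportional to $a-B\hat\zeta$, where
$$
\hat\zeta=(B^\top\hat MB-\hat\lambda\Gamma)^{-1}B^\top\hat Ma .
$$
By (C.2), $\sqrt n\,\mathcal I^{1/2}\hat\zeta=A^\top y+o_P(1)$. In particular, $\hat\zeta=o_P(1)$.

Multiplying the eigenvector by $(I_p,\beta)$ gives $\hat\beta-\beta=\hat\zeta/(s^{-1}-\beta^\top\Gamma\hat\zeta)$. Hence
$$
\sqrt n\,\Xi^{-1/2}(\hat\beta-\beta)=\sqrt n\,\mathcal I^{-1/2}\sum_j\Phi_j\Delta g_j+o_P(1), \tag{C.3}
$$
which proves the limit law. The claim about $\hat{\mathcal I}$ follows from (C.2) and $(I_p,0)^\top=B-a\beta^\top/s$.

Under Assumptions 1 and 2, every sequence in $\Theta_n(\delta,\infty)$ satisfies Assumption 3 when $\delta$ is small. The matrix $\Xi$ is continuous in $(\beta,c_j,S_j)$, and the boundary of a convex set has normal probability zero. The statement about risks follows. ∎

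### C.2 Proof of Proposition 1

Let $\mathcal F$ be generated by $T$ and the runs used to compute the weights. Given $\mathcal F$, the vector $\sqrt n\,m(\beta)$ is exactly $\mathcal N(0,C_n)$. The matrix $C_n=O_P(1)$ has blocks $T^\top\Omega_l\Sigma\Omega_{l'}T/n$.

Let $G$ stack the matrices $G_l=X^\top\Omega_lX/(ns)$. Chebyshev's inequality gives
$$
n^{-1}D^\top\Omega_lD=s\,(I,\beta)^\top G_l(I,\beta)+n^{-1}\operatorname{Tr}(\Omega_l\Sigma)\,I+O_P(n^{-1/2}). \tag{C.4}
$$
Since $B(b)^\top a(b)=0$ for all $b$, and $\hat\beta-\beta=O_P(n^{-1/2})$, it follows that
$$
\hat G=G+O_P(n^{-1/2}),\qquad m(\hat\beta)=m(\beta)-\hat G(\hat\beta-\beta)+O_P(n^{-1}).
$$
The runs set aside are independent of $D$ and the weights. Hence $\hat C=C_n^++O_P(n^{-1/4})$, where $C_n^+=C_n+I/\log n$.

The block of $G$ belonging to resolution $L$ has an inverse of order $O_P(1)$, and $\|(C_n^+)^{-1}\|\le\log n$. Therefore
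$$
\check\beta-\beta=A\,m(\beta)+o_P(n^{-1/2}),\qquad A=\{G^\top(C_n^+)^{-1}G\}^{-1}G^\top(C_n^+)^{-1}.
$$

Each competitor has an expansion $\tilde A\,m(\beta)+o_P(n^{-1/2})$, where $\tilde A=O_P(1)$ is $\mathcal F$-measurable and $\tilde AG=I$. For GTLS this follows from (C.4) and the eigenvector calculation of Step 4, and $\tilde A$ applies $G_l^{-1}$ to block $l$. For $\hat\beta$, omitting $n_0$ runs does not change the limit law. Step 3 then gives such an expansion with $\tilde AG=I+o_P(1)$, and we renormalize.

By the Gauss–Markov theorem,
$$
AC_nA^\top\preceq AC_n^+A^\top\preceq\tilde AC_n^+\tilde A^\top=\tilde AC_n\tilde A^\top+o_P(1).
$$
Anderson's inequality, applied conditionally on $\mathcal F$, and the uniform continuity of $\ell$ finish the proof. ∎

## D Proof of Theorem 3

(a) By Section A.1, each $\Delta W_j$ is almost surely positive definite. So is each $\Delta H_j$, because
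$$
x^\top H_jx=\min_{z\in\mathbb R}\{(Bx+az)^\top W_j(Bx+az)+z^2\}.
$$
On the event that $\tilde{\mathcal I}$ is nonsingular, Lemma 1 gives the stated conditional beta laws for $\varrho_1(\beta)$ and $\varrho_2(\beta)$. Otherwise both are zero.

The statistic $\varrho_3(\beta)$ is the squared length of the projection of $e_1$ on the row space of $(R,Z)_{[k_L]}$. That space is uniformly distributed, so $\varrho_3(\beta)$ also has the stated law. Since $\alpha_1+\alpha_2+\alpha_3=\alpha$, the union bound proves (a).

(b) Writing beta variables as ratios of chi-squared variables gives
$$
nx_1\to z_{\alpha/2}^2,\qquad nx_2\to\infty,\qquad x_2=O(n^{-1}\log n),\qquad x_3-c_L\to0,\qquad \sqrt n(x_3-c_L)\to\infty .
$$
Recall that $W_j=\bar W_j+O_P(n^{-1/2})$. The third constraint forces $a(b)^\top Q_La(b)=o_P(1)$, uniformly over the admitted $b$. The kernel of $Q_L$ is spanned by $a(\beta)$, and its other eigenvalues are bounded away from zero. As $a(b)$ has a positive last coordinate, all admitted $b$ satisfy $b-\beta=o_P(1)$.

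Near $(\beta,\bar W_1,\dots,\bar W_L)$, both $\phi$ and $\tilde{\mathcal I}$ are smooth functions of $(b,W_1,\dots,W_L)$. At that point,
$$
g_j=0,\qquad H_j=V_j,\qquad \tilde{\mathcal I}=\mathcal I,\qquad \partial g_j/\partial b^\top=-S_j/s .
$$
Taylor's theorem and (C.3) give, uniformly over the admitted $b$,
$$
\phi(b)=(\hat\beta-b)/s+o_P(n^{-1/2})+O_P(|b-\beta|^2).
$$

The second constraint now forces $|b-\beta|^2=O_P(n^{-1}\log n)$, so the last term is negligible. The first constraint becomes
$$
|e^\top(b-\hat\beta)|\le z_{\alpha/2}(e^\top\Xi e/n)^{1/2}+o_P(n^{-1/2}).
$$

Conversely, suppose that $b-\beta=O_P(n^{-1/2})$. Then $\varrho_2(b)=O_P(n^{-1})$ and $\varrho_3(b)=c_L+O_P(n^{-1/2})$. Thus the last two constraints hold with probability tending to one, and the stated endpoints are attained. ∎

## E Proof of Theorem 4

(a) Put
$$
\pi_k=\frac{a^\top W(k)a}{1+a^\top W(k)a},\qquad \mathcal T_0=\sum_{k\le K}w_k\pi_k .
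$$
The function $x/(1+x)$ is concave, so $a^\top P(k)a\le\pi_k$. Hence $\mathcal T\le a^\top\bar Pa\le\mathcal T_0$.

Now $\pi_k$ is the squared length of the projection of $e_1$ on the row space of $(R,Z)_{[k]}$. Under the null these spaces form a uniformly distributed nested sequence. Thus $(\pi_k)$ has the law of $(\xi_1^2+\dots+\xi_k^2)$. Since $\omega_i=\sum_{k\ge i}w_k$, the variable $\mathcal T_0$ has the law (4). This proves (a).

(b) Take any sequence in the class. We first show that $\mathcal T_0-\mathcal T=O_P(1)$ under the null.

The matrix $P(k)$ is the leading $q\times q$ block of the projection on the row space of $(D,Z)_{[k]}$. The law of this projection is invariant under rotations of the subspace spanned by $a$ and the control-run coordinates. That subspace has dimension $n+1$ and codimension $p$. Hence $\mathbb E\,a^\top P(k)a\ge(k-p)/(n+1)$, whereas $\mathbb E\pi_k=k/(n+1)$.

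Let $B_0$ be an orthonormal basis of $a^\perp$. Since $\sum_kw_k\le n$, the same invariance gives
$$
\mathbb E(\mathcal T_0-a^\top\bar Pa)\le p,\qquad \mathbb E|B_0^\top\bar Pa|^2\le pn . \tag{E.1}
$$

By (A.3), for each fixed $\eta>0$,
$$
I-P(k)=(1-k/n)\{I+Q(k)\}^{-1}+o_P(1)
$$
uniformly for $q\le k\le(1-\eta)n$. For larger $k$, both sides are at most $\eta+o_P(1)$ by monotonicity. All these matrices are bounded and $\eta$ is arbitrary, so
$$
\bar P=\frac K2I+\sum_kw_k(1-k/n)\,Q(k)\{I+Q(k)\}^{-1}+o_P(n).
$$

We have $Q(k)a=0$. For $k\ge k_L$, the eigenvalues of $Q(k)$ on $a^\perp$ are at least $\lambda_{\min}(S_L^\circ)$. Moreover,
$$
\sum_{k\ge k_L}w_k(1-k/n)\ge n(1-c_L)^2/2 .
$$
So, for some $\varepsilon>0$, we have $\lambda_{\min}(B_0^\top\bar PB_0)-a^\top\bar Pa\ge\varepsilon n$ with probability tending to one. The Schur complement then gives
$$
\mathcal T\ge a^\top\bar Pa-|B_0^\top\bar Pa|^2/(\varepsilon n).
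$$
Together with (E.1), this proves $\mathcal T_0-\mathcal T=O_P(1)$.

Both statistics use only the first $K\le n$ coordinates, and $\sigma^2-1=O(n^{-1/2})$. On those coordinates the alternative is contiguous to the null. Hence $\mathcal T_0-\mathcal T=O_P(1)$ under the alternative too.

Write $\xi$ as a normalized Gaussian vector. The Lindeberg theorem shows that (4) is asymptotically normal with mean $K/2$ and variance
$$
\frac n2\Big\{\int_0^{c}(1-2u)^2\,du+(1-c)c^2\Big\}=\frac f2,\qquad c=\frac Kn .
$$
Under the alternative, $R$ is a null residual multiplied by $\{1+\tau(2/f)^{1/2}\}^{1/2}$. This increases $\mathcal T_0$ by
$$
\tau(2/f)^{1/2}\sum_kw_k\pi_k(1-\pi_k)+O(1).
$$
The sum equals
$$
n\Big\{\int_0^cu(1-u)\,du+\tfrac12c(1-c)^2\Big\}+o_P(n)=\frac f2+o_P(n).
$$
The shift is therefore asymptotically $\tau$ standard deviations, which proves (b).

(c) Use the prior of Section B.2 with $h=0$ and $\Psi_k=\psi I_p$ for all $k$. For large $\psi$, the parameter belongs to the restricted class with probability tending to one. Lemma 2 applies with
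$$
\Lambda_k=\Lambda=I+\psi(I,\beta)^\top(I,\beta),\qquad \dot\Lambda_k=\sqrt n(\sigma^2-1)\,e_qe_q^\top,
$$
where $e_q$ is the last unit vector of $\mathbb R^q$. Then $\bar C_k=\Lambda/(1-r_k/n)$, and
$$
v_n=\tau^2\,(s^2e_q^\top\Lambda^{-1}e_q)^2\;\frac1f\sum_{k=1}^N(1-r_k/n)^2 .
$$
The sum is $f+O(\eta^2n)+O(1)$. As $\psi\to\infty$, we have $\Lambda^{-1}\to aa^\top$, so $s^2e_q^\top\Lambda^{-1}e_q\to1$. Thus $v=\lim v_n$ can be made arbitrarily close to $\tau^2$.

By the Neyman–Pearson lemma, a test of asymptotic level $\alpha$ has limiting power at most $P\{\mathcal N(v^{1/2},1)>z_\alpha\}$ against the mixture. Its minimum power over the class is asymptotically no larger. ∎
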